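\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\op}[1]{\langle #1\rangle}

\title{Invariant Rationalizability Without Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caradonna and Chambers have shown that choice data are consistent with a preference obeying a given family of invariance axioms exactly when the data are \emph{strongly acyclic}. Their proof encodes the problem in propositional logic, invokes compactness and the completeness of negative resolution, and translates the resulting refutation back. We give a short, direct proof whose only outside ingredient is Zorn's lemma: a maximal set of weak and strict comparisons that violates none of their restrictions is already an invariant rationalization. The argument covers partial transformations and yields their description of out-of-sample predictions. A variant gives a short proof of their theorem for commuting transformations.
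\end{abstract}

\section{Introduction}

Many assumptions in economics say that some change to a pair of alternatives has no effect on how they are ranked. The change may be a common delay (stationarity), a common rescaling (homotheticity), or a common mixture (independence). \citet{CC24} treat all of these \emph{invariance axioms} together and determine what they imply for choice data.\medskip

For rationality alone, the corresponding result has a brief and familiar proof. One enlarges the data as far as possible without creating a cycle, and checks that nothing is left unranked (\citealt{Szpilrajn,Richter}). It is natural to want an equally brief proof under invariance. The obvious attempt is to carry the images of each comparison along with it, and again to avoid cycles. This fails.

\begin{example}\label{ex:road}
An agent ranks sites along a road, indexed by the integers. We hypothesize that her ranking is unaffected by the reflections $\sigma(n)=1-n$ and $\tau(n)=3-n$, and we observe that she strictly prefers site $0$ to site $2$. The images of this observation under compositions of $\sigma$ and $\tau$ are
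\[
2k\succ 2k+2 \quad\text{and}\quad 2k+1\succ 2k-1 \qquad (k\in\mathbb{Z}),
\]
and these contain no cycle. Yet the hypothesis is refuted. Since $\sigma$ exchanges $0$ and $1$, an invariant preference is indifferent between them. Since $\tau$ exchanges $1$ and $2$, it is indifferent between these too. Hence $0\sim 2$.\footnote{This effect of reflections is observed by \citet{Pruss}. \citet[Examples 1 and 3]{CC24} exhibit the same kind of failure for stationarity.} \hfill$\blacksquare$
\end{example}

Caradonna and Chambers detect such hidden conflicts as follows. They list the finite sets of comparisons that would complete a cycle, and close this list under an operation called the \emph{collapse}. Their main theorem says that an invariant rationalization exists unless the empty set appears on the closed list. To prove it, they write the problem as five families of propositional formulas, pass to a finite subsystem by compactness, and obtain a refutation from a refinement of the resolution theorem of \citet{Robinson}. An induction on the refutation, with cases according to the parents and grandparents of each clause, then converts it into a sequence of collapses.\medskip

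In this paper we show that the classical argument succeeds once it is asked to avoid the whole closed list. Record weak and strict comparisons separately, and take a maximal collection containing no listed set. Suppose it includes neither `$x$ is weakly better than $y$' nor `$y$ is strictly better than $x$.' Then each of these is blocked by some listed set, and the collapse of the two blocking sets lies inside the collection, which is impossible. So the collection settles every comparison. Such a collection cannot grow without acquiring a cycle, and for that reason it must already be transitive, be invariant, and contain the data. There is no encoding, no appeal to a theorem of logic, and no analysis of derivations.\medskip

Section 2 fixes notation. Section 3 treats commuting transformations, and Section 4 the main theorem. Sections 5 and 6 deal with partial transformations and out-of-sample predictions, and Section 7 concludes. Theorems 1--4 are due to \citet{CC24} and carry the same numbers there; our contribution is the proofs, which are in the Appendix. The entire proof of the main theorem consists of Appendices \ref{app:decisive} and \ref{app:general}.

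\subsection{Related Literature}

The closest work is \citet{CC24}, from which we take the model and the notions of broken cycle, forbidden subrelation, collapse, and strong acyclicity.\footnote{All references are to the arXiv version of August 2024. The abstract of a draft dated March 2025 describes the same method of proof.} We know of no earlier proof of their main theorem besides theirs. Extension by maximality goes back to \citet{Szpilrajn} and \citet{Richter}; see \citet{CE} for a treatment using order pairs. \citet{Demuynck} and \citet{FM} study extensions with additional algebraic structure, and \citet{QT} study convex extensions of order pairs. \citet{GKS} use logical compactness in place of Zorn's lemma for results of this type.\medskip

The device behind our Lemma \ref{lem:max}, which combines two obstructions to enlarging a maximal set into an obstruction inside it, is standard in logic. It is the Lindenbaum-style argument behind the completeness theorem for entailment relations (\citealt{Scott}; see also \citealt{RW}). \citet{Bezem} proves the completeness of resolution itself from Zorn's lemma, and \citet{CM} use related maximality arguments to order groups. What we add is that the device applies to the collapse directly, and that the maximal order pair it produces is itself the desired preference. We use none of these results.\medskip

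For commuting transformations, \citet{Pruss} proves the extension theorem for preorders under abelian group actions, and \citet{CC23,CC24} treat commutative monoids. The idea of interleaving two cycles appears in each of these papers, and we borrow it. Working with order pairs lets us use it just once, with no quotient construction and no separate case for indifference.

\section{The Model}

Fix a set $X$ of alternatives and a family $\M$ of maps $X\to X$ that contains the identity and is closed under composition. We write $\omega x$ for $\omega(x)$. A {\bf preference} is a complete, transitive relation $\succeq$ on $X$, with asymmetric part $\succ$. It is {\bf invariant} if, for all $x,y\in X$ and $\omega\in\M$,
\[
x\succeq y\implies \omega x\succeq\omega y
\qquad\text{and}\qquad
x\succ y\implies\omega x\succ\omega y.
\]
By completeness, this is the same as requiring $x\succeq y\iff\omega x\succeq\omega y$.\medskip

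An {\bf order pair} $A=\op{W,S}$ consists of relations $S\subseteq W\subseteq X\times X$, thought of as weak and strict comparisons. The relation $S$ need not be the asymmetric part of $W$. Unions and inclusions of order pairs are taken componentwise, and a preference is identified with the pair $\op{\succeq,\succ}$. The {\bf data} are an order pair $D=\op{\succsim^R,\succ^R}$ with $\succsim^R$ reflexive. An {\bf invariant rationalization} is an invariant preference that contains $D$.\medskip

A {\bf path} in $\op{W,S}$ is a sequence $z_0,\ldots,z_n$, with $n\ge0$, whose steps $(z_{i-1},z_i)$ all lie in $W$. A step is {\bf strict} if it lies in $S$, and a path is strict if it has a strict step. A {\bf cycle} is a strict path with $z_n=z_0$, and an order pair without cycles is {\bf acyclic}. The {\bf $\M$-closure} of $A=\op{W,S}$ is $A_\M=\op{W_\M,S_\M}$, where for any relation $Q$,
\[
Q_\M=\{(\omega x,\omega y):(x,y)\in Q,\ \omega\in\M\}.
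\]
Note that $A\subseteq A_\M$. Finally, we call $\op{W,S}$ {\bf decisive} if
\[
xWy\quad\text{or}\quad ySx\qquad\text{for all }x,y\in X.
\]
In that case $W$ is complete, and in particular reflexive, because $S\subseteq W$.

\section{The Case of Commuting Transformations}

The reflections in Example \ref{ex:road} do not commute. When the members of $\M$ do, the obvious attempt described in the introduction works.

\begin{theorem}\label{thm:comm}
Suppose any two members of $\M$ commute. Then an invariant rationalization exists if and only if $D_\M$ is acyclic.
\end{theorem}

The proof shows that a maximal acyclic order pair equal to its own $\M$-closure is decisive. Nothing in the later sections depends on this theorem.

\section{The General Case}\label{sec:general}

\subsection{Broken Cycles \& Forbidden Subrelations}

A {\bf broken cycle} consists of $N\ge1$ pairs $(y_i,x_i)\in X\times X$, maps $\omega_i\in\M$, and paths in $D$
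\begin{equation}\label{eq:bc}
\text{from }\ \omega_ix_i\ \text{ to }\ \omega_{i+1}y_{i+1},\qquad i=1,\ldots,N,
\end{equation}
with indices read modulo $N$. It is {\bf strict} if one of these paths is strict. An order pair $\op{W,S}$ is a {\bf forbidden subrelation} for it if
\begin{itemize}
\item[(i)] $W=\{(y_1,x_1),\ldots,(y_N,x_N)\}$, and
\item[(ii)] the broken cycle is strict or $S\neq\varnothing$.
\end{itemize}
Let $\F$ be the set of all forbidden subrelations of all broken cycles.\medskip

One point of wording needs comment. When \citet{CC24} introduce broken cycles, they describe $x_i$ and $y_i$ as $\succsim^R$-unrelated. They do not impose this in their proof or when applying the theorem: their Lemmas 6 and 7 and their Example 7 all count a single observed comparison as a broken cycle. We follow the definition they use. Appendix \ref{app:unrelated} shows that the theorem would be false with the requirement imposed, and gives conditions under which imposing it does no harm.

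\subsection{Collapses \& Strong Acyclicity}

Let $\op{W_1,S_1}$ and $\op{W_2,S_2}$ be finite order pairs. Suppose that, for some $x,y\in X$ and $\omega,\omega'\in\M$,
\[
p=(\omega x,\omega y)\in W_1\setminus S_1
\qquad\text{and}\qquad
q=(\omega'y,\omega'x)\in W_2.
\]
Their {\bf collapse} at $p$ and $q$ is the order pair
\begin{equation}\label{eq:collapse}
\big\langle\,(W_1\setminus\{p\})\cup(W_2\setminus\{q\}),\ \ S_1\cup(S_2\setminus\{q\})\,\big\rangle.
\end{equation}
Let $\F^*$ consist of the order pairs obtained from $\F$ by finitely many collapses, possibly none. Each of its members is finite. The data are {\bf strongly acyclic} if $\op{\varnothing,\varnothing}\notin\F^*$.

\begin{example}
In Example \ref{ex:road}, the observation $0\succ^R2$ puts $\op{\{(2,1),(1,0)\},\varnothing}$ in $\F$. Using the pair $(0,1)$ twice, once with the identity and once with $\sigma$, puts $\op{\{(0,1)\},\{(0,1)\}}$ in $\F$. In the same way, $\tau$ gives $\op{\{(1,2)\},\{(1,2)\}}$. Collapsing the first of these with the second leaves $\op{\{(2,1)\},\varnothing}$, and collapsing this with the third leaves $\op{\varnothing,\varnothing}$. \hfill$\blacksquare$
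\end{example}

We can now state the main theorem, in which $X$, $\M$ and $D$ are arbitrary.

\begin{theorem}\label{thm:main}
An invariant rationalization exists if and only if the data are strongly acyclic.
\end{theorem}

Call an order pair {\bf admissible} if it contains no member of $\F^*$. Strong acyclicity says that the empty pair is admissible. The proof shows that invariant rationalizations are admissible, and that every maximal admissible pair is an invariant rationalization.

\section{Partial Transformations}

Separability, Savage's P2 and similar axioms involve maps defined on only part of $X$. To cover them, let each $\omega\in\M$ have its own domain, that of the identity being $X$. In the definitions of invariance, $\M$-closure, broken cycle and collapse, an expression $\omega x$ now carries the requirement that $x$ lie in the domain of $\omega$.

\begin{theorem}\label{thm:partial}
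Theorem \ref{thm:main} holds for families of partial transformations.
\end{theorem}

We prove Theorems \ref{thm:main} and \ref{thm:partial} together. Partial transformations are allowed throughout the Appendix, except in the proof of Theorem \ref{thm:comm}.

\section{Out-of-Sample Predictions}

Our argument may be started from any admissible pair, not only the empty one. It therefore shows that a collection of weak and strict comparisons, finite or infinite, holds in some invariant rationalization exactly when it is admissible. The case of a single comparison identifies the rankings on which all invariant rationalizations agree.

\begin{theorem}\label{thm:pred}
Let the data be strongly acyclic, and let $x,y\in X$.
\begin{itemize}
\item[(i)] All invariant rationalizations have $x\succ y$ if and only if $\op{\{(y,x)\},\varnothing}\in\F^*$.
\item[(ii)] All invariant rationalizations have $x\succeq y$ if and only if $\op{\{(y,x)\},\{(y,x)\}}\in\F^*$.
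\end{itemize}
\end{theorem}

\section{Conclusion}

The characterization of invariant rationalizability can be proved in the same way as the classical extension theorems. The two ingredients of strong acyclicity play separate roles. Closure under collapse makes a maximal admissible pair decisive, and avoidance of forbidden subrelations makes a decisive pair an invariant rationalization. The proof of sufficiency uses only collapses with $\omega=\omega'=\mathrm{id}$, so the test is unchanged if all other collapses are disallowed.

\section*{Appendix}
\appendix

\section{Decisive Order Pairs}\label{app:decisive}

\begin{lemma}\label{lem:decisive}
If $A$ is decisive and $D\cup A_\M$ is acyclic, then $A$ is an invariant rationalization.
\end{lemma}

\begin{proof}
Write $A=\op{W,S}$ and $D\cup A_\M=\op{W',S'}$; the latter contains $A$. If $xW'y$, then $ySx$ would close a cycle, so $xWy$ by decisiveness. If $xS'y$, then $yWx$ would close a cycle, so $xSy$. Hence $D\cup A_\M=A$. That is, $A$ contains the data, and both $W$ and $S$ are preserved by every $\omega\in\M$.

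As $A$ is decisive and acyclic, exactly one of $xWy$ and $ySx$ holds for each $x,y$. So $S$ is the asymmetric part of the complete relation $W$. Finally, if $xWy$ and $yWz$, then $zSx$ would close a cycle, so $xWz$.
\end{proof}

\section{Proof of Theorem \ref{thm:comm}}

\begin{proof}
An invariant rationalization is acyclic and contains $D_\M$, which gives necessity.

Conversely, suppose $D_\M$ is acyclic, and consider the acyclic order pairs $A\supseteq D$ with $A_\M=A$. The pair $D_\M$ is one of them. So is the union of any nonempty chain of them, because cycles are finite. By Zorn's lemma there is a maximal one, $A=\op{W,S}$. By Lemma \ref{lem:decisive}, it suffices to show that $A$ is decisive. Suppose instead that $(x,y)\notin W$ and $(y,x)\notin S$.

Add all pairs $(\omega x,\omega y)$, $\omega\in\M$, to $W$. By maximality this creates a cycle. List its steps outside $W$ in cyclic order as $(\alpha_ix,\alpha_iy)$, $i=1,\ldots,m$, where $\alpha_i\in\M$; here $m\ge1$ since $A$ is acyclic. The remaining steps form paths in $A$
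\[
\alpha_iy\longrightarrow\alpha_{i+1}x\qquad(i\text{ modulo }m),
\]
and at least one of these is strict, since $S$ was not changed.

Next, starting again from $A$, add all pairs $(\omega y,\omega x)$ to both $W$ and $S$. This too creates a cycle. Its steps of the added form are, in cyclic order, $(\beta_jy,\beta_jx)$, $j=1,\ldots,n$, with $n\ge1$. The remaining steps form paths in $A$
\[
\beta_jx\longrightarrow\beta_{j+1}y\qquad(j\text{ modulo }n).
\]

Members of $\M$ carry paths in $A$ to paths in $A$, and strict paths to strict paths. Apply $\beta_k$ to the $k$th path of the first list and $\alpha_{k+1}$ to the $k$th path of the second. By commutativity we obtain paths
\[
\alpha_k\beta_ky\longrightarrow\alpha_{k+1}\beta_kx\longrightarrow\alpha_{k+1}\beta_{k+1}y.
\]
Joining these for $k=1,\ldots,mn$ gives a strict path in $A$ from $\alpha_1\beta_1y$ to itself, contradicting acyclicity.
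\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:partial}}\label{app:general}

\begin{lemma}\label{lem:nec}
Every invariant rationalization is admissible.
\end{lemma}

\begin{proof}
Let $\succeq$ be an invariant rationalization. If it contained a forbidden subrelation for \eqref{eq:bc}, we would have $\omega_iy_i\succeq\omega_ix_i\succeq\omega_{i+1}y_{i+1}$ for all $i$, with at least one comparison strict. This contradicts transitivity.

Now suppose $\succeq$ contains the collapse \eqref{eq:collapse}. If $x\succeq y$, then $p$ lies in $\succeq$, so the preference contains $\op{W_1,S_1}$. Otherwise $y\succ x$, so $q$ lies in $\succ$ and the preference contains $\op{W_2,S_2}$. By induction on the number of collapses, it contains no member of $\F^*$.
\end{proof}

\begin{lemma}\label{lem:max}
Every admissible pair is contained in a decisive admissible pair.
\end{lemma}

\begin{proof}
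Members of $\F^*$ are finite, so the union of a nonempty chain of admissible pairs is admissible. By Zorn's lemma, the given pair lies in a maximal admissible pair $A=\op{W,S}$. Suppose that $p=(x,y)\notin W$ and $q=(y,x)\notin S$. By maximality, $\F^*$ has members
\[
\op{W_1,S_1}\subseteq\op{W\cup\{p\},\,S}
\quad\text{and}\quad
\op{W_2,S_2}\subseteq\op{W\cup\{q\},\,S\cup\{q\}}.
\]
Neither is contained in $A$, so $p\in W_1$ and $q\in W_2$. Also $p\notin S_1$, since $S_1\subseteq S\subseteq W$. Their collapse at $p$ and $q$, with $\omega=\omega'=\mathrm{id}$, is therefore a member of $\F^*$. By \eqref{eq:collapse} it is contained in $A$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:suff}
Every decisive admissible pair is an invariant rationalization.
\end{lemma}

\begin{proof}
Let $A=\op{W,S}$ be such a pair. By Lemma \ref{lem:decisive} we need only rule out a cycle in $D\cup A_\M$. Given one, assign each step to one of $D$ and $A_\M$ that contains it, a strict step going to one in which it is strict. We may assume that some step is assigned to $A_\M$: since $W$ is reflexive, we can insert a step $(z,z)$.

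List the steps assigned to $A_\M$ in cyclic order as $(\omega_iy_i,\omega_ix_i)$, $i=1,\ldots,N$, where $y_iWx_i$, and $y_iSx_i$ if the step is strict. The steps between them form paths in $D$ as in \eqref{eq:bc}, so we have a broken cycle. Put $W_0=\{(y_1,x_1),\ldots,(y_N,x_N)\}$. The cycle has a strict step, so either the broken cycle is strict or $W_0\cap S\ne\varnothing$. Thus $\op{W_0,W_0\cap S}$ is a forbidden subrelation contained in $A$, contradicting admissibility.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:partial}]
An invariant rationalization contains $\op{\varnothing,\varnothing}$, so if one exists, then $\op{\varnothing,\varnothing}\notin\F^*$ by Lemma \ref{lem:nec}. Conversely, if $\op{\varnothing,\varnothing}\notin\F^*$, then the empty pair is admissible, and Lemmas \ref{lem:max} and \ref{lem:suff} extend it to an invariant rationalization.\footnote{As a choice principle, Zorn's lemma is stronger than propositional compactness. For countable $X$ neither is needed: enumerate all weak and strict comparisons, and add each in turn whenever admissibility is preserved. The result is a maximal admissible pair.}
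\end{proof}

\section{Proof of Theorem \ref{thm:pred}}

\begin{proof}
By Lemmas \ref{lem:nec}--\ref{lem:suff}, an order pair lies in some invariant rationalization if and only if it is admissible. Put $E=\op{\{(y,x)\},\varnothing}$ and $E'=\op{\{(y,x)\},\{(y,x)\}}$, and recall that $\op{\varnothing,\varnothing}\notin\F^*$.

All invariant rationalizations have $x\succ y$ exactly when none contains $E$, that is, when $E\in\F^*$. This is (i). Likewise, all have $x\succeq y$ exactly when none contains $E'$, that is, when $E\in\F^*$ or $E'\in\F^*$.

For (ii) it remains to show that $E\in\F^*$ implies $E'\in\F^*$. If $E\in\F^*$, then $x\neq y$, by (i) and the existence of an invariant rationalization. The pairs $(y,x)$ and $(x,y)$, with identity maps and paths of length zero, form a broken cycle. Hence $\op{\{(y,x),(x,y)\},\{(y,x)\}}\in\F$. The collapse of $E$ with this pair, at $p=(y,x)$ and $q=(x,y)$, is $E'$.
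\end{proof}

\section{Broken Cycles with Unrelated Pairs}\label{app:unrelated}

Suppose broken cycles were restricted to those in which each $x_i$ is $\succsim^R$-unrelated to $y_i$. Theorem \ref{thm:main} would then fail. Take $X=\{a,b,c\}$, $\M=\{\mathrm{id}\}$, and reflexive data with $a\succ^Rb\succ^Rc\succ^Ra$. No two alternatives are unrelated, so $\F^*$ would be empty and the data strongly acyclic, although no preference rationalizes them.

The restriction does no harm when the data are themselves an acyclic invariant relation, such as an invariant preorder.

\begin{proposition}
Suppose $D$ is acyclic, $D_\M=D$, and $\succ^R$ is the asymmetric part of $\succsim^R$. Then Theorems \ref{thm:main} and \ref{thm:partial} also hold when $\F^*$ is generated from the restricted broken cycles alone.
\end{proposition}

\begin{proof}
Necessity is inherited, since the restriction can only shrink $\F^*$. For sufficiency, note that Lemma \ref{lem:max} used only that $\F^*$ consists of finite pairs and is closed under collapse. It therefore gives a decisive pair $A$ containing no member of the restricted $\F^*$.

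Let $U$ consist of the weak and strict comparisons of $A$ between $\succsim^R$-unrelated alternatives, and put $B=D\cup U$. Then $B$ is decisive: $U$ settles the unrelated pairs, and for related $x,y$ either $x\succsim^Ry$ or $y\succ^Rx$. Moreover $D\cup B_\M=D\cup U_\M$.

Suppose this pair has a cycle, and assign its steps as in Lemma \ref{lem:suff}. Some step goes to $U_\M$, because $D$ is acyclic. The second paragraph of that proof, with $U$ in place of $A$, gives a forbidden subrelation contained in $U\subseteq A$. Its pairs are unrelated, so it belongs to the restricted $\F^*$, a contradiction. By Lemma \ref{lem:decisive}, $B$ is an invariant rationalization.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bezem(1990)]{Bezem}
Bezem, M. (1990): ``Completeness of Resolution Revisited,'' \emph{Theoretical Computer Science}, 74, 227--237.

\bibitem[Caradonna and Chambers(2023)]{CC23}
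Caradonna, P. and C. P. Chambers (2023): ``A Note on Invariant Extensions of Preorders,'' arXiv:2303.04522.

\bibitem[Caradonna and Chambers(2024)]{CC24}
Caradonna, P. and C. P. Chambers (2024): ``Revealed Invariant Preference,'' arXiv:2408.04573.

\bibitem[Chambers and Echenique(2016)]{CE}
Chambers, C. P. and F. Echenique (2016): \emph{Revealed Preference Theory}, Cambridge University Press.

\bibitem[Colacito and Metcalfe(2018)]{CM}
Colacito, A. and G. Metcalfe (2018): ``Ordering Groups and Validity in Lattice-Ordered Groups,'' arXiv:1809.02574.

\bibitem[Demuynck(2009)]{Demuynck}
Demuynck, T. (2009): ``A General Extension Result with Applications to Convexity, Homotheticity and Monotonicity,'' \emph{Mathematical Social Sciences}, 57, 96--109.

\bibitem[Freer and Martinelli(2021)]{FM}
Freer, M. and C. Martinelli (2021): ``An Algebraic Approach to Revealed Preferences,'' arXiv:2105.15175.

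\bibitem[Gonczarowski et~al.(2025)]{GKS}
Gonczarowski, Y. A., S. D. Kominers, and R. I. Shorrer (2025): ``To Infinity and Beyond: A General Framework for Scaling Economic Theories,'' \emph{Theoretical Economics}, 20, 511--542.

\bibitem[Pruss(2013)]{Pruss}
Pruss, A. R. (2013): ``Linear Extensions of Orders Invariant under Abelian Group Actions,'' arXiv:1309.7295.

\bibitem[Quah and Tang(2026)]{QT}
Quah, J. K.-H. and R. Tang (2026): ``Revealed Convex Preference,'' arXiv:2610.34771.

\bibitem[Richter(1966)]{Richter}
Richter, M. K. (1966): ``Revealed Preference Theory,'' \emph{Econometrica}, 34, 635--645.

\bibitem[Rinaldi and Wessel(2016)]{RW}
Rinaldi, D. and D. Wessel (2016): ``Extension by Conservation. Sikorski's Theorem,'' arXiv:1612.07345.

\bibitem[Robinson(1965)]{Robinson}
Robinson, J. A. (1965): ``A Machine-Oriented Logic Based on the Resolution Principle,'' \emph{Journal of the ACM}, 12, 23--41.

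\bibitem[Scott(1974)]{Scott}
Scott, D. (1974): ``Completeness and Axiomatizability in Many-Valued Logic,'' in \emph{Proceedings of the Tarski Symposium}, American Mathematical Society, 411--435.

\bibitem[Szpilrajn(1930)]{Szpilrajn}
Szpilrajn, E. (1930): ``Sur l'extension de l'ordre partiel,'' \emph{Fundamenta Mathematicae}, 16, 386--389.

\end{thebibliography}

\end{document}
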